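\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact scaling limit of the Gardner correlation length for disks in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godfrey and Moore proposed that the Gardner correlation length $\xi$ is set
by the ratio of the bulk and shear moduli. Their evidence was a Gaussian model
fitted to numerical results for hard disks in a channel. Here we derive the
relation from the hard-core partition function. Let $\sqrt3/2+\epsilon$ be the
width open to the disk centers and $f$ the reduced force. For
$1/\epsilon\ll f\ll1/\epsilon^2$ we prove that $\xi\simeq\epsilon f/\pi$. At
fixed $g=\epsilon^2f$ we find $\xi\simeq\frac12\sqrt{B_-/G}$, where $G$ is the
shear modulus and $B_-$ is the modulus for compressing one row of disks while
dilating the other. In general $B_-$ differs from the bulk modulus. The formula
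requires a stability condition, which we prove for all small and all large $g$.
The limit of $\epsilon\xi$ tends to $9\sqrt3/(2\sqrt{74})$ from above as
$g\to\infty$, which proves that $\xi$ passes through a maximum.
\end{abstract}

\section{Introduction}
\label{intro}

At the Gardner transition \cite{gardner} a glassy basin of a mean-field model
breaks up into a hierarchy of smaller basins. Its fate in two and three
dimensions is debated \cite{review}, and it is therefore useful to have a
particle system in which the associated correlation length can be calculated.
Hard disks in a channel just wide enough for second neighbors to touch form
such a system. Godfrey and Moore \cite{GM15} solved its transfer integral
equation numerically. They found a length $\xi$, connected with the sliding of
the two rows of disks, which first rises and then falls under compression. Hicks
\emph{et al} \cite{hicks} identified $\xi$ as the length scale of an avoided
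Gardner transition.

The closest earlier work is Ref.~\cite{GM20}. There the fluctuations
$\tilde x_n$ of the spacings between neighbors were described by
\begin{equation}
 \mathcal H=\tfrac12B\sum_n(\tilde x_n+\tilde x_{n+1})^2
 +\tfrac12G\sum_n(\tilde x_n-\tilde x_{n+1})^2,
 \label{H}
\end{equation}
which gives $\xi\simeq\frac12\sqrt{B/G}$ for $B\gg G$. The coefficients were
chosen to reproduce the computed $\xi$ and the variance of the spacing, and were
then interpreted as the bulk and shear moduli. A rough collapse of the data also
suggested the scaling law $\epsilon\xi=X(\epsilon^2f)$, with $X$ unknown. The
other study of this length known to us is numerical too \cite{hu}. The analytic
high-pressure results of Refs.~\cite{varga,montero} concern narrower channels,
in which the rows cannot slide.

In this paper the moduli are defined without reference to $\xi$, and the
relation between them and $\xi$ is proved for the full hard-disk model. We
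obtain a formula for $X$ and evaluate it in closed form at both ends of its
range. We also show that the coefficient $B$ which fixes $\xi$ is in general not
the bulk modulus. At intermediate $\epsilon^2f$ the formula rests on a
stability condition that we have not proved, and there our only unconditional
result is a lower bound on $\xi$. The proof combines two known ideas: the
splitting of a positive kernel at regeneration points \cite{nummelin,athreya},
and Kac's harmonic approximation for transfer operators \cite{kac} (see
Ref.~\cite{disertori} for a different non-self-adjoint version).

Section~\ref{model} sets up the transfer operator and defines the moduli. The
results are stated in Sec.~\ref{results}. In Sec.~\ref{length} we derive the
correlation length, and in Sec.~\ref{force} we calculate the moduli at small and
large force. Section~\ref{discussion} discusses what remains open.

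\section{The model and its elastic moduli}
\label{model}

The disks have unit diameter, and their centers $(x_n,y_n)$ obey
$|y_n|\le h/2$, where $h=\sqrt3/2+\epsilon$ and $\epsilon>0$ is small. With
$s_n=x_{n+1}-x_n$, a configuration has weight $\exp(-f\sum_ns_n)$, where
$f=\beta F$ and $F$ is the force on the ends. Since $s_n\ge\sqrt{1-h^2}>1/3$,
only first and second neighbors can touch. We put
\begin{equation}
 g=4\gamma=\epsilon^2f,\qquad \eta=\frac{2}{\sqrt3\,\epsilon f},\qquad
 s_n=\tfrac12+\sqrt3\,\epsilon u_n,\qquad r_n=\tfrac f2(s_n+s_{n+1}-1),
\end{equation}
so that $u_{n+1}=-u_n+\eta r_n$. The \emph{scaling limit} is $\eta\to0$ with
$g\to g_*\in[0,\infty)$. In this limit $\epsilon=2\sqrt3\gamma\eta=O(\eta)$. The
letters $c$ and $C$ denote positive constants which may change from line to
line, and $\simeq$ means that the ratio of the two sides tends to one.

Up to the reflection $y\to-y$, a pair of neighbors (a \emph{bond}) is specified
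by $(z,z',u)$. Here $\epsilon z$ and $\epsilon z'$ are the distances of its
first and second centers from the lines $y=\pm h/2$, the upper disk being
referred to the upper line and the lower disk to the lower line. The allowed
states form the set $\Omega$ on which $s>0$, $z,z'\ge0$ and
\begin{equation}
 z+z'\le A(u)\equiv\frac{h-\sqrt{(1-s^2)_+}}{\epsilon}=1+u+O(\epsilon u^2).
\end{equation}
Steps which continue the zigzag contribute to the transfer operator $T$ the term
\begin{equation}
 \psi(z,z',u)\mapsto\int dz''\int_{r_{\min}}^\infty dr\,e^{-r}\,
 (\mathbf 1_\Omega\psi)(z',z'',-u+\eta r),
 \label{T}
\end{equation}
where exclusion between second neighbors gives
\[
 r_{\min}=-\tfrac f2\Bigl[1-\sqrt{1-\epsilon^2(z-z'')^2}\Bigr]
 =-\gamma(z-z'')^2+O(\epsilon^2).
\]
In the remaining steps the three values of $y$ are monotone. The two transverse
separations then add up to at most $h$, so $s+s'\ge1+\sqrt{1-h^2}$ and
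$r\ge f/5$. Similarly, a step from $u$ to $u'$ with $\max(u,u')>2$ has
$r\ge\max(u,u')/(3\eta)$. These two kinds of step contribute $O(e^{-c/\eta})$ to
any row or column sum. We keep them in $T$, but they lie below all the error
terms that follow. In all other steps $z,z',z''\le4$.

Apart from a factor $(2\epsilon/f)e^{-f/2}$ and a similarity transformation, $T$
is the even-parity part of the operator of Ref.~\cite{GM15}. Its square is
Hilbert--Schmidt on $L^2(\Omega)$. Reading the chain backwards shows that
$T^*=JTJ$, where $J$ exchanges $z$ and $z'$. If $\Lambda_0>|\Lambda_1|\ge\dots$
are the distinct eigenvalues of $T$, the length studied in
Refs.~\cite{GM15,hicks,GM20} is
\begin{equation}
 \xi=1/\ln(\Lambda_0/|\Lambda_1|).
\end{equation}

For small $\eta$ the offset $(-1)^nu_n$ between the rows changes slowly. Holding
it at a value $u$ gives the \emph{frozen chain}, with constraints
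\begin{equation}
 z_n\ge0,\qquad z_n+z_{n+1}\le1+(-1)^nu,\qquad r_n\ge-\gamma(z_{n+2}-z_n)^2
 \label{frozen}
\end{equation}
and weight $\prod_ne^{-(1+p_n)r_n}dr_n\,dz_n$. The sources $p_n$ are zero unless
we say otherwise. Let $\lambda(u)$ be the partition function per disk of this
chain. Then $\lambda(u)^2$ is the leading eigenvalue of
$\mathcal L_{1-u}\mathcal L_{1+u}$, where
\begin{equation}
 (\mathcal L_d\psi)(z,z')=\int_0^{(d-z')_+}e^{\gamma(z-z'')^2}\psi(z',z'')\,dz''.
 \label{L}
\end{equation}
The product is compact on bounded functions, and for $|u|<1$ its leading
eigenvalue is simple by the Perron--Frobenius theorem. The function $\lambda$ is
even, and $\lambda(u)\le e^\gamma(1-|u|)_+$ because every $z_n\le1-|u|$. We
define
\begin{equation}
 V(u)=\ln\frac{\lambda(0)}{\lambda(u)},\qquad\kappa=V''(0),\qquad
 \chi_\pm=\partial_p^2\ln\lambda(0)\big|_{p=0}\quad\text{for }p_n=(\pm1)^np.
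\end{equation}
These derivatives are shown to exist in Sec.~\ref{length}. They depend on $g$
alone. The number $\chi_\pm$ is the variance per disk of $\sum_n(\pm1)^nr_n$. It
is at least $1$, since each $r_n$ exceeds its lower limit by an independent
exponential variable.

In the normalization of Eq.~(\ref{H}), an offset $u$ costs $6G\epsilon^2u^2$ per
disk and $r_n$ has variance $f^2/(4\beta B)$. The moduli are therefore
\begin{equation}
 \beta G=\frac{\kappa}{12\epsilon^2},\qquad\beta B_\pm=\frac{f^2}{4\chi_\pm}.
 \label{moduli}
\end{equation}
Even and odd $r_n$ are gaps in different rows. Thus $B_+$ is the bulk modulus,
while $B_-$ gives the response when the force on one row is raised and that on
the other is lowered.

We call $g$ \emph{stable} if $\kappa>0$ and $V(u)>0$ for all $u\ne0$. This says
that the free energy is lowest, with non-zero curvature, when each disk faces
the middle of a gap in the other row.

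\section{The scaling limit}
\label{results}

\noindent\textbf{Result 1.} \emph{In the scaling limit:}

(i) \emph{For every $g_*$, $\liminf\xi/(\epsilon f)>0$.}

(ii) \emph{If $g_*$ is stable, then for each fixed $j$}
\begin{equation}
 \frac{\Lambda_j}{\Lambda_0}=(-1)^j\exp\bigl[-j\eta\sqrt{\kappa\chi_-}+o(\eta)\bigr],
 \qquad\text{\emph{and hence}}\qquad\xi\simeq\frac12\sqrt{\frac{B_-}{G}}.
 \label{main}
\end{equation}
\emph{In particular, at fixed stable $g>0$,}
\begin{equation}
 \lim_{\epsilon\to0}\epsilon\xi=X(g)=\frac{\sqrt3\,g}{2\sqrt{\kappa(g)\chi_-(g)}}.
 \label{X}
\end{equation}

(iii) \emph{If $g_*$ is stable, the staggered strain
$(4\beta\sqrt{B_-G})^{1/2}(-1)^n(s_n-\frac12)$, as a function of $t=n/\xi$,
converges in finite-dimensional distributions to the centered Gaussian process
with covariance $e^{-|t-t'|}$.}

\medskip
\noindent\textbf{Result 2.} \emph{The stable values of $g$ form an open subset
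of $[0,\infty)$, which contains all sufficiently small and all sufficiently
large $g$. At $g=0$, $\kappa=3\pi^2/4$ and $\chi_\pm=1$. As $g\to\infty$,}
\begin{equation}
 \kappa=\frac{2g^2}{3}\Bigl[1-\frac6g+o(g^{-1})\Bigr],\qquad
 \chi_-=\frac{37}{27}+\frac{232}{243g}+o(g^{-1}),\qquad\chi_+\to2.
 \label{large}
\end{equation}

\medskip
Three unconditional consequences follow. First, whenever $\epsilon f\to\infty$
and $\epsilon^2f\to0$,
\begin{equation}
 \xi\simeq\frac{\epsilon f}{\pi},\qquad
 \beta G\simeq\frac{\pi^2}{16\epsilon^2},\qquad\beta B_\pm\simeq\frac{f^2}{4},
 \label{small}
\end{equation}
and the spacing is asymptotically Gaussian with variance $2\epsilon/(\pi f)$.

Second, Eqs.~(\ref{X}) and (\ref{large}) give
\begin{equation}
 X(g)=\frac{9\sqrt3}{2\sqrt{74}}\Bigl[1+\frac{883}{333g}+o(g^{-1})\Bigr],
 \qquad\frac{9\sqrt3}{2\sqrt{74}}=0.906\ldots
 \label{Xlarge}
\end{equation}
Since $X(g)\simeq g/\pi$ at small $g$, there are stable values $g_1<g_2<g_3$
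with $X(g_2)>\max\{X(g_1),X(g_3),0.9\}$. For every sufficiently small
$\epsilon$, then, $\xi$ has a local maximum at a force between $g_1/\epsilon^2$
and $g_3/\epsilon^2$, and its height exceeds $0.9/\epsilon$.

Third, the ratio of $\xi$ to $\frac12\sqrt{B_+/G}$ tends to
$\sqrt{\chi_+/\chi_-}$. This is $1$ at $g=0$, but approaches
$\sqrt{54/37}\approx1.21$ at large $g$. The formula of Ref.~\cite{GM20}, read
with the bulk modulus, is thus exact in the first regime and not in the second.

\section{The correlation length from the transfer operator}
\label{length}

To prove Result 1 we cut the chain into blocks which communicate only through
$u$. This replaces $T$ by a self-adjoint operator in one variable. Write
$\lambda_*=\max_u\lambda(u)$. All bounds in this section are uniform for $g$
near $g_*$.

\paragraph{Cutting the chain.}
Fix $b>0$ so small that every maximum of $\lambda$ lies in $|u|<1-5b$. Let
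$\theta$ be an even Lipschitz function with values in $[0,1]$, equal to $1$ for
$|u|\le1-4b$ and to $0$ for $|u|\ge1-3b$. Suppose that at an even bond $n$ we
have
\[
 z_n,z_{n+1}\le b,\qquad r_{n-1},r_n\ge0,\qquad\theta(u_n)>0,
\]
with zigzag steps on both sides. Then the three exclusion constraints which span
the bond hold automatically. We call a fraction $\theta(u_n)^2$ of the weight of
this event a \emph{cut}. In operator form,
\begin{equation}
 T^2=S+\Gamma\Gamma^*J,\qquad
 (\Gamma\varphi)(z,z',u)=\mathbf 1_{z'\le b}\int_0^\infty e^{-r}
 (\theta\varphi)(-u+\eta r)\,dr,
\end{equation}
where $S$ has a non-negative kernel and $S^*=JSJ$. A block of $2m$ disks between
successive cuts has the weight
\[
 K_m=\Gamma^*JS^{m-1}\Gamma .
\]
This is a compact operator on $L^2(-1,1)$ with a non-negative \emph{symmetric}
kernel. Direct integration gives
\begin{equation}
 K_1(u,u')=\frac{b^2}{2\eta}\,\theta(u)\theta(u')\,e^{-|u-u'|/\eta}.
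 \label{K1}
\end{equation}

In the frozen chain, $T$ and $S$ become operators $T_0$ and $S_0$, and $K_m$
becomes multiplication by a function $k_m(u)$. Where $\theta(u)>0$, removing the
cuts strictly lowers the Perron eigenvalue. The eigenvalue equation for the
rank-one perturbation of $S_0$ is then the renewal equation
\begin{equation}
 \sum_{m\ge1}k_m(u)\,\lambda(u)^{-2m}=1,
 \label{renewal}
\end{equation}
which also holds with sources. Where $\theta(u)=0$, we have
$\lambda(u)<\lambda_*$. So the spectral radius of $S_0$ is below $\lambda_*^2$
at every $u$, and compactness in $u$ gives $\|S_0^m\|_\infty\le C\rho^m$ with
$\rho<\lambda_*^2$. From now on we absorb powers of $m$ by slightly increasing
$\rho$.

Let $\psi$ be bounded on $[0,4]^2\times[-2,2]$ and Lipschitz in $u$. Then so are
$T_0\psi$ and $S_0\psi$, and Eq.~(\ref{T}) gives
\[
 \sup_\Omega|(T-T_0)\psi|+\sup_\Omega|(S-S_0)\psi|
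 \le C\eta\,(\|\psi\|_\infty+\operatorname{Lip}_u\psi).
\]
We use this in $S^m-S_0^m=\sum_jS^j(S-S_0)S_0^{m-1-j}$. Applied to $\psi=1$ for
one large fixed $m$, and combined with submultiplicativity, it shows that the
row sums of $S^m$ are at most $C\rho^m$ for all $m$. The column sums obey the
same bound because $S^*=JSJ$, and hence so does the $L^2$ norm. Since
$\operatorname{Lip}_u(S_0^m\psi)\le C\rho^m$ for fixed $\psi$, the same identity
now gives
\begin{equation}
 R_m(u)\equiv\int K_m(u,u')\,du'=k_m(u)+O(\eta\rho^m).
 \label{rows}
\end{equation}
Across a block, $u'=u+\eta Y$, where $Y$ is the alternating sum of its $2m$
variables $r_n$. Inserting $r_nr_{n'}$ alters at most two factors in $K_m$, so
$\int Y^2K_m\,du'\le C\rho^m$.

For $|\mu|>\rho$, the maps $\varphi=\Gamma^*J\psi$ and
$\psi=(\mu-S)^{-1}\Gamma\varphi$ give a bijection between solutions of
$T^2\psi=\mu\psi$ and solutions of
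\begin{equation}
 M(\mu)\varphi=\varphi,\qquad M(\mu)=\sum_{m\ge1}\mu^{-m}K_m.
 \label{M}
\end{equation}
For real $\mu$, with $R=\sum_m\mu^{-m}R_m$, symmetry of the kernels gives
\begin{equation}
 \begin{gathered}
 \langle\varphi,(1-M)\varphi\rangle=\int(1-R)|\varphi|^2du+\sum_m\mu^{-m}D_m(\varphi),\\
 D_m(\varphi)=\frac12\iint K_m(u,u')\,|\varphi(u)-\varphi(u')|^2\,du\,du'.
 \end{gathered}
 \label{form}
\end{equation}

\paragraph{Smoothness of $V$.}
Where $\theta=1$, $k_m(u)$ is a finite sum of integrals of analytic functions
over polytopes. Their faces lie in the planes $z_n=0$, $z_n=b$ and
$z_n+z_{n+1}=1\pm u$. Since $1\pm u>2b$, no two of these planes coincide and no
three meet in codimension two. Thus $k_m$ is twice continuously differentiable
in $u$, its derivatives being integrals over faces of codimension at most two.
There are $O(m^2)$ such terms. Each differs from $k_m$ at a bounded number of
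sites, and so is at most $C\rho^m$. Derivatives in $\gamma$ and $p$ are bounded
in the same way.

The implicit function theorem applied to Eq.~(\ref{renewal}) now shows that
$\lambda$ is $C^2$ in $(u,\gamma,p)$ in this region. (Away from the maxima one
uses the local bound $\rho<\lambda(u)^2$.) It follows that stability is an open
condition. Near a stable $g_*$ we also have, uniformly, $V(u)\ge cu^2$ and
$V(u)=\frac12\kappa u^2+o(u^2)$.

\paragraph{The lower bound.}
Let $u_*$ maximize $\lambda$, and put
\[
 \mu=\lambda_*^2e^{-2\eta E},\qquad w=(u-u_*)/\sqrt\eta .
\]
At $E=0$, Eqs.~(\ref{renewal}) and (\ref{rows}) give $R\le1+C\eta$ everywhere
and $R\ge1-C\eta$ for $|w|\le1$. Take two independent smooth functions of $w$
supported in $|w|\le1$. On their span the last term of Eq.~(\ref{form}) is at
most $C\eta\|\varphi\|^2$. Hence, for a large fixed $E_1$, we have $M<1$ when
$E\le-E_1$, while $M>1$ on this span when $E=E_1$. The two largest eigenvalues
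of $M$ must cross $1$ in between. Therefore
$|\Lambda_1/\Lambda_0|\ge e^{-2\eta E_1}$, which proves (i).

\paragraph{The oscillator.}
Now let $g_*$ be stable, so that $u_*=0$, and put
$\bar m=\sum_mm\lambda_*^{-2m}k_m(0)$. For each $m$, as $u$ and $\eta$ tend to
zero,
\begin{equation}
 \frac{R_m(u)-k_m(u)}{\eta}\to c_m,\qquad
 \eta K_m(u,u+\eta Y)\to\nu_m(Y)\ \text{ in }L^1(dY).
 \label{local}
\end{equation}
Here $c_m$ is a constant and $\nu_m$ is the density of $Y$ under the frozen
block weight at $u=0$. To see this, note first that the correction to
$r_{\min}$ changes the weight by $O(\eta^2)$. At fixed values of the $r_n$, the
limits $A(u_n)$ differ from $1\pm u$ by $\eta$ times an alternating partial sum
of the $r_n$, plus $o(\eta)$. The integral over the $z_n$ is continuously
differentiable in these limits, and dominated convergence gives the first
statement. The second follows because the block weight converges in $L^1$ as a
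function of all the $z_n$ and $r_n$.

Equations~(\ref{renewal}), (\ref{rows}) and (\ref{local}) give, for bounded $E$,
\begin{equation}
 \frac{1-R}{\eta}\to\bar m\,[\kappa w^2-2(E-E_*)],\qquad
 \frac{1-R}{\eta}\ge cw^2-C.
 \label{potential}
\end{equation}
The limit is locally uniform in $w$, and the bound holds for all $|u|\le1$. The
constant $E_*=-\sum_m\lambda_*^{-2m}c_m/(2\bar m)$ will cancel from $\xi$.

The source $p_n=(-1)^np$ multiplies a block weight by $e^{pY}$, up to the sign
of $p$, and $\lambda(0)$ is even in this $p$. Differentiating
Eq.~(\ref{renewal}) twice therefore gives
\begin{equation}
 \sum_m\lambda_*^{-2m}\int Y^2\nu_m(Y)\,dY=2\bar m\chi_-.
\end{equation}
This is where $B_-$ enters, and not $B_+$.

Normalize $\varphi$ in $L^2(dw)$. The form
$\eta^{-1}\langle\varphi,(1-M)\varphi\rangle$ then converges to
\begin{equation}
 \bar m\int\bigl\{\chi_-|\varphi'|^2+[\kappa w^2-2(E-E_*)]\,|\varphi|^2\bigr\}\,dw
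 \label{osc}
\end{equation}
in the following three senses.

(a) It converges on smooth functions of compact support, by Taylor's theorem and
dominated convergence.

(b) A normalized sequence on which it is bounded is precompact in $L^2(dw)$.
Indeed, $\int w^2|\varphi|^2$ and $D_1/\eta$ are bounded by
Eqs.~(\ref{form}) and (\ref{potential}). By Eq.~(\ref{K1}), the quotients
\[
 \delta\varphi(w,Y)=[\varphi(w+\sqrt\eta\,Y)-\varphi(w)]/\sqrt\eta
\]
are then bounded in $L^2_{\rm loc}(dw\,dY)$. Locally, $\varphi$ is thus within
$O(\sqrt\eta)$ of its smooth average over a width $\sqrt\eta$, and this average
is bounded in $H^1$. Rellich's theorem applies, and the bound on
$\int w^2|\varphi|^2$ controls the tails.

(c) If such a sequence converges to $\varphi_\infty$, the lower limit of the
form is at least the value of (\ref{osc}) at $\varphi_\infty$. For
$\delta\varphi$ converges weakly to $Y\varphi_\infty'$, so by
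Eq.~(\ref{local}) $(\eta K_m)^{1/2}\delta\varphi$ converges weakly to
$\nu_m^{1/2}Y\varphi_\infty'$. Its squared norm is $2D_m/\eta$. Weak lower
semicontinuity and Fatou's lemma give the claim.

By the min--max principle, (a)--(c) imply that the $j$th eigenvalue of
$(1-M)/\eta$ converges to
\[
 \bar m\bigl[(2j+1)\sqrt{\kappa\chi_-}-2(E-E_*)\bigr],
\]
uniformly for bounded $E$. Its eigenfunction converges to the $j$th oscillator
function $\varphi_j(w)$. Along any precompact sequence,
$\langle\varphi,K_m\varphi\rangle\to k_m(0)$. The Hellmann--Feynman formula then
shows that the $E$-derivative of each of these eigenvalues tends to $-2\bar m$.
Each therefore vanishes exactly once, at
\begin{equation}
 E^{(j)}=E_*+(j+\tfrac12)\sqrt{\kappa\chi_-}+o(1).
 \label{levels}
\end{equation}

\paragraph{Absence of other eigenvalues.}
Since $T$ is not self-adjoint, we must exclude complex and negative $\mu$.
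Suppose that $M(\mu)\varphi=\varphi$, with $\|\varphi\|=1$ and
$|\mu|\ge\mu_1=\lambda_*^2e^{-2\eta E_1}$ for some fixed $E_1$. The numbers
$q_m=\langle\varphi,K_m\varphi\rangle$ are real, and
$|q_m|\le\int R_m|\varphi|^2$. The kernel (\ref{K1}) is positive semidefinite,
so $|q_1|=\int R_1|\varphi|^2-D_1$. Thus
\[
 1=\sum_m\mu^{-m}q_m\le\int R\big|_{\mu_1}|\varphi|^2-\mu_1^{-1}D_1(\varphi).
\]
This supplies the two bounds used in (b), so $q_m\to k_m(0)$. In the disk
$|x|\le\lambda_*^{-2}$, the function $1-\sum_mk_m(0)x^m$ has only the simple
zero $x=\lambda_*^{-2}$, because $k_1>0$ and all $k_m\ge0$. By Hurwitz's
theorem, $1-\sum_mq_mx^m$ has exactly one zero in a slightly larger disk, and
this zero tends to $\lambda_*^{-2}$. It is real because the $q_m$ are real. So
$\mu>0$, and Eq.~(\ref{levels}) lists all the leading eigenvalues of $T^2$.

\paragraph{Signs and strain correlations.}
The operators $T$ are uniformly bounded on $L^2(dz\,dz'\,dw)$. They converge
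strongly to $\mathcal L_1$ combined with the reflection $w\to-w$. Taking the
limit term by term in $\psi_j=(\mu-S)^{-1}\Gamma\varphi$, we see that, up to
normalization, $\psi_j\to\omega(z,z')\varphi_j(w)$, where $\omega$ is the Perron
function of $\mathcal L_1$. The eigenspace of $T^2$ is one dimensional, so
$\psi_j$ is an eigenfunction of $T$. Its eigenvalue has the sign $(-1)^j$, the
parity of $\varphi_j$. With Eqs.~(\ref{levels}) and (\ref{moduli}) this
proves~(ii).

In equilibrium the bonds form a stationary Markov chain, with density
proportional to $\psi_0\,J\psi_0$. Its transition operator is a contraction on
$L^1$ of this density, with eigenfunctions $\psi_j/\psi_0$ and eigenvalues
$\Lambda_j/\Lambda_0$. The products $\psi_jJ\psi_0$ converge in $L^1$. The law
of $w$ therefore tends to the Gaussian $\varphi_0^2$, of variance
$\frac12\sqrt{\chi_-/\kappa}$, and the eigenfunctions tend to its Hermite
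polynomials. Any bounded continuous function of $w$ can be approximated in $L^1$
by a finite sum of these. In $n\simeq t\xi$ steps the $j$th term is multiplied
by $(-1)^{jn}e^{-jt}+o(1)$, while the error does not grow. After the sign
$(-1)^n$ is absorbed into $w$, this is the Ornstein--Uhlenbeck semigroup. Since
$3\epsilon^2\eta\cdot\frac12\sqrt{\chi_-/\kappa}=1/(4\beta\sqrt{B_-G})$,
statement (iii) follows.

\section{Dependence of the moduli on the force}
\label{force}

It remains to prove Result 2, which concerns only the frozen chain. Openness was
shown above.

\paragraph{Small force.}
At $\gamma=0$ the $r_n$ are independent exponential variables, so $\chi_\pm=1$.
The integral over the $z_n$ is the volume of a section of a convex body, and is
log-concave in $u$ by the Brunn--Minkowski inequality. So $V$ is convex and
even, and stability follows once we know that $\kappa>0$. At $u=0$ the region is
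the polytope associated with alternating permutations, for which
$\lambda(0)=2/\pi$ \cite{elkies}.

Let $u\ge0$ and $k=1/\lambda(u)$. The eigenfunction
$\psi=k^2\mathcal L_{1-u}\mathcal L_{1+u}\psi$ depends on one variable only. Put
$\Phi=k^2\mathcal L_{1+u}\psi$, normalized so that $\Phi(0)=1$. On $[0,1+u]$,
\[
 \Phi'(z)=-k^2\int_0^{(z-2u)_+}\Phi(z')\,dz',\qquad\Phi(1+u)=0.
\]
Iteration gives $\Phi(z)=\sum_{j\ge0}(-k^2)^j(z-2ju)_+^{2j}/(2j)!$, so $k$ obeys
the exact equation
\begin{equation}
 \sum_{j\ge0}\frac{(-k^2)^j}{(2j)!}\,[1-(2j-1)u]_+^{2j}=0.
\end{equation}
The factorials allow us to expand term by term:
\[
 (1+uk^2)\cos k+\tfrac12u^2k^2\bigl[3k\sin k+(k^2-1)\cos k\bigr]=O(u^3).
\]
Hence $k=\frac\pi2+\frac32(\frac\pi2)^3u^2+O(u^3)$ and
$V(u)=\frac38\pi^2u^2+O(|u|^3)$. Thus $\kappa=3\pi^2/4$, and $g=0$ is stable. By
openness, so is every sufficiently small $g$.

\paragraph{Large force.}
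Here the chain approaches the buckled crystal \cite{ashwin,GM15}, in which $z_n$
repeats the triplet $(0,1,0)$. Constants are now independent of $\gamma$. Put
\[
 \Delta_n=z_{n+1}-z_{n-1},\qquad W_n=\Delta_{n-1}^2+\Delta_n^2+\Delta_{n+1}^2 .
\]
After integration over the $r_n$, the weight is $\exp(\frac\gamma3\sum_nW_n)$.
If $z_{n-1}\ge z_{n+1}$, then
\[
 |\Delta_{n-1}|+|\Delta_n|\le\max(z_{n-2},z_n)+z_{n-1}\le1+|u|,\qquad
 |\Delta_{n+1}|\le1-|u|.
\]
The other case is the mirror image. In both,
\begin{equation}
 |\Delta_{n-1}|+|\Delta_n|+|\Delta_{n+1}|\le2,\qquad W_n\le2(1-|u|).
 \label{window}
\end{equation}
It follows that $\lambda(u)\le e^{2\gamma(1-|u|)/3}$. On the other hand,
configurations within $1/\gamma$ of the crystal give
$\lambda(0)\ge c\gamma^{-1}e^{2\gamma/3}$. With $\ell=\ln\gamma$, we conclude
that $V(u)>0$ for $|u|\ge2\ell/\gamma$. It remains to treat $\tau=\gamma u$ with
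$|\tau|\le2\ell$.

We use a cut adapted to the crystal. At an even bond, say $(0,1)$, with
$z_0,z_1\le1/4$, the two sides are coupled only through
\[
 (z_2-z_0)^2=z_2^2+(1-z_0)^2-1+2z_0(1-z_2)
\]
and its mirror image. The weight thus factorizes except for $e^{2\gamma\Xi}$,
where $\Xi=z_0(1-z_2)+z_1(1-z_{-1})\ge0$. We write
$e^{2\gamma\Xi}=1+(e^{2\gamma\Xi}-1)$ and call the first term a cut. This is
again a rank-one part of a positive kernel, so Eq.~(\ref{renewal}) holds for the
new block weights.

Continue a block $z_1,\dots,z_n$, with $n=2m$, by fictitious sites
$0,1,0,0,1,\dots$, reading outwards from each end. Its integrand is then exactly
\begin{equation}
 e^{2\gamma n/3}\exp\Bigl[-\frac\gamma3\sum_{i=-1}^{n+2}(2-W_i)\Bigr]
 \prod_{\text{inner even bonds}}\bigl(1-\mathbf 1_{z,z'\le1/4}\,e^{-2\gamma\Xi}\bigr).
 \label{block}
\end{equation}
For the six $W_i$ which involve a fictitious $1$, both bounds in
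Eq.~(\ref{window}) are replaced by $2+|u|$. This costs at most a factor
$\gamma^4$.

Call $i$ \emph{good} if $W_i\ge2-\ell^2/\gamma$, and \emph{bad} otherwise. At a
good $i$, Eq.~(\ref{window}) forces two of the three $|\Delta|$ to be within
$C\ell^2/\gamma$ of $1$, and the third to be equally close to $0$. Along a run
of good sites this pattern has period three. If $|\Delta_i|\approx1$, a neighbor
of $i$ has $z\approx1$, so $z_i\approx0$. The remaining sites must then have
$z\approx1$. Apart from its ends, the run is therefore within $C\ell^2/\gamma$
of the crystal. Each of its sites has an integration range of at most
$C\ell^2/\gamma$, and one bond in six carries a factor
$1-e^{-2\gamma\Xi}\le C\ell^4/\gamma$.

Put $\hat k_m=(\gamma e^{-2\gamma/3})^{n}k_m$. By the last paragraph,
configurations with $\nu$ bad sites contribute to $\hat k_m$ at most
\begin{equation}
 (C\ell^3)^n\,\gamma^{1-n/6}\,\bigl(\gamma^Ce^{-\ell^2/3}\bigr)^\nu .
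 \label{peierls}
\end{equation}
The choice of their positions is included in $C^n$. The case $\nu=0$ requires
$n$ to be a multiple of six, and it needs no factor $\gamma^4$, as the explicit
weight (\ref{triplet}) below shows. In the variables $\gamma z_i$, a derivative
in $\tau$ restricts the integral to a face or differentiates the integrand. A
derivative in $p$, taken after removing the crystal value of the exponent,
inserts the deviation from that value. Two derivatives therefore multiply
(\ref{peierls}) by at most $n^2\ell^C$, or by $n^2\gamma^C$ if $\nu>0$. So for
bounded $x$, only the crystalline blocks with $n=6$ and $n=12$ contribute to
$\sum_m\hat k_mx^m$, up to an error $O(\ell^C/\gamma^2)$. The same holds for its
first two derivatives.

In those blocks write a triplet as $(a/\gamma,\,1-v/\gamma,\,a'/\gamma)$. The
staggered source replaces $\gamma$ by $\gamma(1\pm p)$ in the two rows, and
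gives a factor $(1-p^2)^{-1/2}$ per disk. To leading order the triplets are
independent, with weight
\begin{equation}
 e^{-4(1+p)v-2(1-p)(a+a')},\qquad0\le a\le v+\tau,\quad0\le a'\le v-\tau .
 \label{triplet}
\end{equation}
The sign of $p$ and the order of $a$ and $a'$ alternate from one triplet to the
next. The rest of the exponent is $Q/\gamma$ per triplet, with
\[
 Q=(1+p)\bigl[(v+\bar a)^2+(v+\bar a')^2\bigr]+(1-p)(a-a')^2,
\]
where $\bar a$ and $\bar a'$ are the nearest members of the two adjacent
triplets. Let $I$ be the integral of (\ref{triplet}). The block with $n=6$ gives
$I^2$, symmetrized in $p$, together with the terms of $Q/\gamma$ which do not
span a cut. The block with $n=12$ supplies, to first order, the omitted term
$2\gamma\Xi$. Solving Eq.~(\ref{renewal}), we obtain for bounded $\tau$
\begin{equation}
 \ln\lambda=\frac{2\gamma}{3}-\ln\gamma-\frac12\ln(1-p^2)
 +\frac13\Bigl[\ln I+\frac{\langle Q\rangle}{\gamma}\Bigr]_{\text{even in }p}
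 +O\Bigl(\frac{\ell^C}{\gamma^2}\Bigr).
 \label{lnlambda}
\end{equation}
This holds at $p=0$, together with two derivatives in $\tau$ or in $p$.

All the averages follow from one integral over the region in (\ref{triplet}).
For $\tau\ge0$,
\[
 \int e^{-\alpha_0v-\alpha_1a-\alpha_2a'}
 =\frac{e^{-\alpha_0\tau}}{\alpha_1}\Bigl[\frac{1}{\alpha_0(\alpha_0+\alpha_2)}
 -\frac{e^{-2\alpha_1\tau}}{(\alpha_0+\alpha_1)(\alpha_0+\alpha_1+\alpha_2)}\Bigr].
\]
At $p=0$ this gives
\begin{equation}
 I(\tau)=\tfrac1{96}\bigl[1-(1-e^{-4|\tau|})^2\bigr],
 \label{I}
\end{equation}
and, up to $O(|\tau|^3)$,
\begin{gather*}
 \langle v\rangle=\tfrac{13}{24}+6\tau^2,\qquad
 \langle a+a'\rangle=\tfrac5{12}+4\tau^2,\\
 2\langle v^2+a^2+a'^2-aa'\rangle=\tfrac{73}{72}+\tfrac{44}{3}\tau^2 .
\end{gather*}
Adding $2\langle v\rangle\langle a+a'\rangle$ to the last expression gives
$\langle Q\rangle=\frac{211}{144}+24\tau^2$. Since $\ln I=-\ln96-16\tau^2$ to
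the same order,
\[
 \kappa=\tfrac13\gamma^2\bigl[32-48/\gamma+o(1/\gamma)\bigr].
\]

At $\tau=0$ the variables $\min(a,a')$, $|a-a'|$ and $v-\max(a,a')$ are
independent and exponential, with rates $8$, $6+2p$ and $4+4p$. The coefficient
of $p^2$ in $\ln I$ is therefore $\frac12+\frac1{18}=\frac59$. In
$\langle Q\rangle$, with $p$ reversed in the adjacent triplets, the two terms
have coefficients $\frac{49}{162}$ and $\frac1{18}$, which add up to
$\frac{29}{81}$. Thus
\[
 \chi_-=1+\frac{10}{27}+\frac{58}{243\gamma}+o(1/\gamma).
\]
A uniform source instead multiplies every rate by $1+p$. This adds
$\frac23\gamma p-2\ln(1+p)$ to $\ln\lambda$ at leading order, so $\chi_+\to2$.
These are the formulas (\ref{large}).

Finally we check stability. Equation~(\ref{lnlambda}) and its second derivative
show that $V''>0$ for $|\tau|\le\tau_0$, with $\tau_0$ small and fixed. For
$\tau_0\le|\tau|\le2\ell$, the bound (\ref{peierls}) and Eq.~(\ref{I}) give,
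uniformly,
\[
 \sum_mk_m(u)\,\lambda(0)^{-2m}=[I(\tau)/I(0)]^2+o(1)<1.
\]
Comparison with Eq.~(\ref{renewal}) gives $\lambda(u)<\lambda(0)$. Every
sufficiently large $g$ is therefore stable, and Result 2 is proved.

\section{Discussion}
\label{discussion}

The Gaussian description of Ref.~\cite{GM20} becomes exact in the scaling limit,
although the disks have no harmonic interactions at all. The offset between the
rows performs a random walk with steps of order $\eta$, in an entropic potential
which confines it to a range of order $\sqrt\eta$. Its steps are differences
between gaps in the two rows, which is why $B_-$ appears. At small $g$ the gaps
are independent and $B_-=B_+$. Buckling correlates gaps in different rows, and
the two moduli then separate.

The published numerical values for $h=0.95$, or $\epsilon\approx0.084$, are
$\xi\approx14.9$ at $f=500$ \cite{GM20} and $\xi\approx26$ at $f=1000$
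\cite{GM15}. Equation~(\ref{small}) gives $13.4$ and $26.7$, with no adjustable
parameter. The comparison is only indicative, since $g\approx3.5$ and $7$ at
these points. Equation~(\ref{Xlarge}) predicts that beyond the peak $\xi$ levels
off near $0.906/\epsilon$. Here the limit $\epsilon\to0$ is taken first. At fixed
$\epsilon$ and still larger force, the correlation length of the buckled crystal
\cite{GM15} is expected to overtake the sliding length.

We have not proved stability at intermediate $g$, nor estimated the ends of the
two stable ranges. The data of Ref.~\cite{GM20} show no sign that it fails. If
it holds throughout, Eq.~(\ref{X}) gives the whole scaling curve, including the
position and height of the peak, in terms of the operators (\ref{L}).

Nothing is proved here about glasses in two or three dimensions. The channel
does, however, suggest how the proposal of Ref.~\cite{GM20} should be tested
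there. The stiffness in the numerator should be that of the soft mode itself,
which need not equal the bulk modulus even when the two grow with the same power
of the pressure.

\end{document}
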